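\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\tSI}{\widetilde{\SI}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Semi-invariants and the canonical decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paquette and Weyman proved that the ring of semi-invariants of an isotropic Schur root of an acyclic quiver $Q$ is a polynomial ring over the ring of semi-invariants of a Euclidean quiver. We extend their theorem to every dimension vector $d$. We construct a canonical subcategory $\R(Q,d)$ of $\rep(Q)$, with one connected component for each non-real Schur root in the canonical decomposition of $d$. The components attached to isotropic roots are Euclidean. This subcategory contains all but finitely many of the stable representations for the weight of $d$, and $\SI(Q,d)$ is a polynomial ring over the tensor product of the rings of semi-invariants of its components. We deduce that, for any finite quiver, the canonical decomposition of $d$ contains only real and isotropic roots if and only if $\SI(Q,3d)$ is a polynomial ring, if and only if $\SI(Q,4d)$ is a complete intersection. The constants $3$ and $4$ are optimal. We also prove the conjecture of Paquette and Weyman on braid group orbits of isotropic Schur roots.
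\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, $Q$ an acyclic quiver and $d$ a dimension vector. The ring of semi-invariants $\SI(Q,d)$ is generated by determinants $C^X$, where $X$ is a simple object of the perpendicular category $\A(d)$; see \cite{DW1,PW}. The relations among these generators are known in few cases. If $d$ is the dimension vector of a rigid representation, there are none, by a result of Sato and Kimura \cite{SK}. If $Q$ is Euclidean, Skowro\'nski and Weyman \cite{SW} showed that $\SI(Q,d)$ is a polynomial ring or a hypersurface. They also showed that every wild quiver has a ring of semi-invariants that is not a complete intersection. Paquette and Weyman \cite[Theorem 6.2]{PW} treated an isotropic Schur root $\delta$ of an arbitrary $Q$. They found a Euclidean subcategory $\R(Q,\delta)$ of $\rep(Q)$ which contains all but finitely many simple objects of $\A(\delta)$, and proved that $\SI(Q,\delta)$ is a polynomial ring over the ring of semi-invariants of its null root.

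We prove a theorem of this form with no hypothesis on $d$. Let $\beta_1,\ldots,\beta_q$ be the distinct non-real Schur roots in the canonical decomposition of $d$, and let $p_1,\ldots,p_q$ be their multiplicities. In Theorem \ref{Main}, we obtain a subcategory $\R(Q,d)\simeq\rep(Q_1)\times\cdots\times\rep(Q_q)$, uniquely determined by $d$, and Schur roots $\bar\beta_j$ of the connected quivers $Q_j$, such that
$$\SI(Q,d)\cong\big(\SI(Q_1,p_1\bar\beta_1)\otimes\cdots\otimes\SI(Q_q,p_q\bar\beta_q)\big)[x_1,\ldots,x_s].$$
Every Weyl group conjugate of $\bar\beta_j$ is sincere, and $Q_j$ is Euclidean when $\beta_j$ is isotropic. The stable representations for the weight of $d$ decompose in the same way. The case $q=0$ is the prehomogeneous one, and the case $d=\delta$ is the theorem of \cite{PW}, of which we get a new proof.

Call $d$ \emph{tame} if all the $\beta_j$ are isotropic. For tame $d$, the formula gives a presentation of $\SI(Q,d)$. It is a complete intersection, defined by at most $q$ trinomials in disjoint sets of variables, and every codimension occurs. Conversely, we show in Theorem \ref{Dichotomy} that $d$ is tame as soon as $\SI(Q,md)$ is a polynomial ring for one $m\ge3$, or a complete intersection for one $m\ge4$. Both bounds are sharp, and oriented cycles are allowed in that theorem. Thus the dichotomy of \cite{SW} holds for each ray of dimension vectors separately. We do not compute the factors attached to non-isotropic $\beta_j$, nor do we classify the non-tame $d$ for which a smaller multiple gives a complete intersection.

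As in \cite{PW}, we remove one exceptional representation at a time. The comparison of semi-invariants with those of a perpendicular category goes back to Schofield \cite{S1} and to Derksen and Weyman \cite{DW2}. It was developed by Fei \cite{Fei}, who also studied when such a projection removes a single variable. Product decompositions were known for the semi-invariants along one ray of weights \cite{DW2} and, birationally, for moduli spaces \cite{S3}. The main new point is Proposition \ref{Reduced}: by perturbing $d$ and using the Weyl group, we show that a suitable exceptional representation exists until the non-real summands lie on different connected components. For the converse, we adapt the local quiver argument by which Domokos \cite{Do} produced singular moduli spaces. In the last section, we give a short proof of \cite[Conjecture 7.10]{PW}.

\section{Preliminaries}

Unless we say otherwise, $Q$ is a finite acyclic quiver with $n$ vertices, possibly disconnected. We write $d_X$ for the dimension vector of $X\in\rep(Q)$, and $P_x$, $I_x$, $\varepsilon_x$ for the indecomposable projective, the indecomposable injective and the unit vector at a vertex $x$. The Euler form $\langle-,-\rangle$ is unimodular, and we set $(a,b)=\langle a,b\rangle+\langle b,a\rangle$. We often use that $\Ext$ is right exact in each variable.

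\subsection{Roots and canonical decompositions}
A \emph{Schur representation} has endomorphism ring $k$, and its dimension vector $\beta$ is a \emph{Schur root}. We call $\beta$ \emph{real}, \emph{isotropic} or \emph{wild} according as $\langle\beta,\beta\rangle$ is $1$, $0$ or negative. (Wild roots are called imaginary in \cite{PW}.) The real Schur roots correspond bijectively to the \emph{exceptional} representations, that is, the Schur representations without self-extensions.

Let $F$ be the set of dimension vectors $v$ with $(v,\varepsilon_x)\le0$ for all $x$. We need the following facts on the Weyl group \cite{Kac}. Each of its elements makes only finitely many positive roots negative, and these roots are real. Each non-real positive root can be moved into $F$ by simple reflections, each of which lowers one coordinate. Each orbit meets $F$ at most once. Finally, a connected quiver with a sincere dimension vector in the radical of $(-,-)$ is Euclidean, and its only non-real Schur root is its null root.

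We write $\hom(a,b)$ and $\ext(a,b)$ for the generic dimensions of $\Hom$ and $\Ext$. We write $a'\hookrightarrow a$ if a general representation of dimension vector $a$ has a subrepresentation of dimension vector $a'$. A general $W\in\rep(Q,d)$ is a direct sum of Schur representations $W_i$ with $\Ext(W_i,W_j)=0$ for $i\ne j$. Conversely, the dimension vectors of any such family form the \emph{canonical decomposition} of their sum \cite{Kac}. We call the $d_{W_i}$ the \emph{summands} of $d$, and say that $d$ is \emph{tame} if none of them is wild.

The following are Theorems 3.8, 5.4, 4.1 and 6.1 of \cite{S2}. They hold in any characteristic by \cite{CB}.
\begin{enumerate}[(S1)]
\item The canonical decomposition of $md$ is obtained by repeating each real or isotropic summand of $d$ exactly $m$ times, and replacing each wild summand $\beta$ by the Schur root $m\beta$.
\item We have $\ext(a,b)=\max_{a'\hookrightarrow a}(-\langle a',b\rangle)=\max_{b'\hookrightarrow b}(-\langle a,b-b'\rangle)$.
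\item If $a,b$ are Schur roots and $\ext(a,b)=0$, then $\hom(b,a)=0$ or $\ext(b,a)=0$.
\item If $\beta$ is a Schur root, then $\langle\beta,\beta'\rangle-\langle\beta',\beta\rangle<0$ for all $\beta'\hookrightarrow\beta$ other than $0$ and $\beta$.
\end{enumerate}

\begin{Lemma}\label{Orth}
Let $W_i,W_j$, with $i\ne j$, be non-exceptional summands of a general representation. Then $\langle d_{W_i},d_{W_j}\rangle=0$ and $\Hom(W_i,W_j)=0$.
\end{Lemma}

\begin{proof}
Both $\langle d_{W_i},d_{W_j}\rangle$ and $\langle d_{W_j},d_{W_i}\rangle$ are dimensions of Hom spaces. Choose $w$ with $wd_{W_i}\in F$. As $wd_{W_j}\ge0$, their sum $(wd_{W_i},wd_{W_j})$ is at most zero.
\end{proof}

\subsection{Semi-invariants and semistable representations}
Write $X\perp Y$ if $\Hom(X,Y)=\Ext(X,Y)=0$. Let $\A(d)$ be the category of those $X$ with $X\perp W$ for some, hence for general, $W\in\rep(Q,d)$. Set
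$$\cS(d)=\bigcup_{m\ge1}\A(md).$$
This is the category of semistable representations, in the sense of King \cite{King}, for the weight $-\langle-,d\rangle$. It is an exact abelian subcategory closed under extensions, and its simple objects are the stable representations. It equals $\A(d)$ when $d$ is tame; see \cite[Section 3]{PW}.

The ring $\SI(Q,d)$ consists of the polynomial functions on $\rep(Q,d)$ invariant under $\prod_x{\rm SL}_{d_x}$. If $\langle d_X,d\rangle=0$, let $C^X(W)$ be the determinant of the canonical map
$$\bigoplus_{x\in Q_0}\Hom(X_x,W_x)\longrightarrow\bigoplus_{a\in Q_1}\Hom(X_{t(a)},W_{h(a)}),$$
whose kernel and cokernel are $\Hom(X,W)$ and $\Ext(X,W)$. It is a semi-invariant of weight $\langle d_X,-\rangle$ in $W$, and of weight $-\langle-,d\rangle$ in $X$. We use the following results of \cite{DW1}.
\begin{enumerate}[(D1)]
\item The $C^X$ span $\SI(Q,d)$. If $0\to X'\to X\to X''\to0$ is exact and $\langle d_{X'},d\rangle=\langle d_{X''},d\rangle=0$, then $C^X$ is a non-zero multiple of $C^{X'}C^{X''}$.
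\item Let $d$ be sincere and $\alpha\in\Z^n$. If $\langle\alpha,d\rangle=0$ and $\langle\alpha,d'\rangle\le0$ for all $d'\hookrightarrow d$, then $\alpha=d_X$ for some $X\in\A(d)$.
\end{enumerate}
By (D1), the composition factors in $\cS(d)$ of an object of $\A(d)$ lie in $\A(d)$.

Our induction passes through non-sincere dimension vectors, so we keep track of $d_X$. Let $\tSI(Q,d)$ be the subring of $\SI(Q,d)[z_1,\ldots,z_n]$ spanned by the elements $C^Xz^{d_X}$. If $d$ is sincere, distinct vectors $d_X$ give distinct characters, and setting $z_i=1$ identifies $\tSI(Q,d)$ with $\SI(Q,d)$.

\subsection{Exceptional subcategories}
For exceptional $E$, the category ${}^\perp E=\{X\mid X\perp E\}$ is exact abelian and closed under extensions. It is equivalent to $\rep(Q')$ for an acyclic quiver $Q'$ with $n-1$ vertices \cite{GL,S1}. We identify the dimension vectors of $Q'$ with their images in $\Z^n$, which preserves the Euler form. An \emph{exceptional subcategory} is one obtained by iterating this construction. Such a subcategory $\R$ is generated by an exceptional sequence. Hence $\R={}^\perp(\R^\perp)$, and $D^b(\R)$ is an admissible subcategory of $D^b(\rep(Q))$.

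The non-isomorphic indecomposable summands of a rigid representation have linearly independent dimension vectors, and one of them receives no non-zero morphism from the others \cite[Section 4]{HR}.

\section{Reduction along an exceptional representation}

In this section, $E$ is an exceptional representation and $e=d_E$. We call $E$ \emph{compatible} with $d$ if $\ext(e,d)=\ext(d,e)=0$. In that case $E$ is compatible with each summand $\beta$ of $d$, so $(\beta,e)\ge0$. By (S2), for fixed $E$, compatibility is given by finitely many homogeneous non-strict linear inequalities on $d$.

\begin{Defn}
We say that $d$ is \emph{reduced} if it is sincere and $(d,e)=0$ for every $E$ compatible with $d$. We say that $E$ \emph{reduces} $d$ in each of the following cases.
\begin{enumerate}[(a)]
\item We have $E=I_x$ and $d_x=0$.
\item The root $e$ is a summand of $d$, and $\Hom(E',E)=0$ for every exceptional $E'\not\cong E$ such that $d_{E'}$ is a summand of $d$.
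\item The vector $d$ is sincere and has no real summand, $E$ is compatible with $d$, and $\langle d,e\rangle>0$.
\item The vector $d$ is sincere and has no real summand, $E$ is compatible with $d$, and $\langle e,d\rangle>0$.
\end{enumerate}
\end{Defn}

A real summand $e$ of $d$ is compatible with $d$ and has $(d,e)\ge2$. So a reduced vector has no real summand. Every vector that is not reduced is reduced by some $E$. By (S1) and (S2), this $E$ also reduces every $md$, and falls under the same case.

The first lemma is a variant of \cite[Lemma 4.1]{HR}.

\begin{Lemma}\label{Onto}
Assume that $\Ext(E,W)=0$ and that every exceptional summand of $W$ with a non-zero morphism to $E$ is isomorphic to $E$. Then the map $W\to E^h$ given by a basis of $\Hom(W,E)$ is surjective.
\end{Lemma}

\begin{proof}
Let $K$ and $I$ be the kernel and the image. The map $\Ext(E^h,K)\to\Ext(I,K)$ is onto, which yields an exact sequence $0\to W\to Z\oplus I\to E^h\to0$. This sequence splits. So every indecomposable summand $I'$ of $I$ is a summand of $W\oplus E$, and $\Ext(E,I')=0$. Since $I'\subseteq E^h$, we get $\Ext(I',I')=0$. The hypothesis now gives $I'\cong E$. Thus $I\cong E^l$. Every morphism $W\to E$ factors through $I$, so $l\ge h$.
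\end{proof}

\begin{Lemma}\label{Cases}
Assume that $E$ reduces $d$, and set $h=\langle d,e\rangle$. A general $W\in\rep(Q,d)$ fits in an exact sequence
\begin{equation}\label{seq}
0\to K\to W\to E^h\to0,\qquad K\in{}^\perp E.
\end{equation}
In case {\rm(b)}, we have $\cS(d)\subseteq{}^\perp E$. In case {\rm(c)}, $E$ lies in $\A(d)$ and is injective in $\cS(d)$. In cases {\rm(a)} and {\rm(d)}, we have $h=0$, and there is an exceptional $P\in\A(d)$, projective in $\cS(d)$, with $P^\perp={}^\perp E$.
\end{Lemma}

\begin{proof}
Since $E$ reduces all multiples of $d$, it suffices to check the inclusion and the vanishing of $\Ext$ on objects $X\in\A(d)$. Given such an $X$, we may assume that $X\perp W$. In case (a), take $K=W$ and $P=P_x$.

In cases (b) and (c), we have $\Ext(W,E)=0$, so $h=\dim\Hom(W,E)$, and Lemma \ref{Onto} gives a surjection $W\to E^h$. Applying $\Hom(-,E)$ shows that its kernel lies in ${}^\perp E$. In case (b), $E$ is a summand of $W$, so $X\perp E$.

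In cases (c) and (d), Lemma \ref{Onto} and its dual show that $E$ is a quotient of $W$ if $\Hom(W,E)\ne0$, and embeds in $W$ if $\Hom(E,W)\ne0$. These cannot both happen. Indeed, $E$ would be the image of an endomorphism of $W$. By Lemma \ref{Orth}, every such image is a direct summand of $W$, whereas $d$ has no real summand.

In case (c), we therefore have $E\perp W$. As $E$ is a quotient of $W$, we also have $\Ext(X,E)=0$.

In case (d), we have $W\perp E$ and $E\subseteq W$, so we take $K=W$. Since $W$ is sincere, $E$ is not injective. Let $P=\tau^{-1}E$, where $\tau$ is the Auslander--Reiten translation. For all $Y$, we have $\Ext(P,Y)\cong D\Hom(Y,E)$ and $\Hom(P,Y)\cong D\Ext(Y,E)$. Hence $P^\perp={}^\perp E$ and $P\in\A(d)$. Finally, $\Hom(X,E)\subseteq\Hom(X,W)=0$ gives $\Ext(P,X)=0$.
\end{proof}

\begin{Prop}\label{Step}
Assume that $E$ reduces $d$. Let $\C={}^\perp E\simeq\rep(Q')$, and view $d'=d-\langle d,e\rangle e$ as a dimension vector of $Q'$.
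\begin{enumerate}[$(1)$]
\item The canonical decomposition of $d'$ is obtained from that of $d$ by deleting the summands equal to $e$ and replacing each other summand $\beta$ by $\beta'=\beta-\langle\beta,e\rangle e$. Distinct roots $\beta$ give distinct roots $\beta'$, and $\langle\beta',\beta'\rangle=\langle\beta,\beta\rangle$.
\item We have $\A(md)\cap\C=\A(md')$ for all $m\ge1$. In case {\rm(b)}, $\cS(d')=\cS(d)$. In the other cases, $\cS(d')$ consists of the objects of $\cS(d)$ that do not have a certain simple object $S$ as a composition factor. This $S$ is exceptional, lies in $\A(d)$, and has an injective envelope or a projective cover in $\cS(d)$.
\item In case {\rm(b)}, $\tSI(Q,d)\cong\tSI(Q',d')$. In the other cases, $\tSI(Q,d)\cong\tSI(Q',d')[y]$, where the variable $y$ corresponds to $C^Sz^{d_S}$. For $X\in\A(d')$, the two elements attached to $X$ correspond up to a non-zero scalar.
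\end{enumerate}
\end{Prop}

\begin{proof}
(1) In cases (a) and (d), the summands of $W$ lie in $\C$ and there is nothing to prove. In cases (b) and (c), the sequence \eqref{seq} is the direct sum of sequences $0\to K_i\to W_i\to E^{h_i}\to0$, with $h_i=\langle d_{W_i},e\rangle$. We have $K_i\perp E$ and $\Ext(E,W_j)=0$. The long exact sequences then give, for all $i,j$,
$$\Ext(K_i,K_j)\cong\Ext(K_i,W_j)\cong\Ext(W_i,W_j),$$
and show that $\Hom(K_i,K_j)\cong\Hom(K_i,W_j)$ is a quotient of $\Hom(W_i,W_j)$. So $K_i$ is a Schur representation unless it is zero, which happens exactly when $W_i\cong E$. The non-zero $K_i$ therefore give the canonical decomposition of $d'$, with the same values of the quadratic form.

Suppose that two summands $\beta\ne\gamma$ have the same image. Then $\beta-\gamma=le$ with $l\neq0$. If they are real, we are in case (b), and this contradicts linear independence. If they are not, Lemma \ref{Orth} gives $l^2=\langle\beta,\beta\rangle+\langle\gamma,\gamma\rangle\le0$, which is absurd.

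(2) Let $X\in\C$. If $X\perp W$ with $W$ general, then $X\perp K$ by \eqref{seq}. Conversely, if $X\perp K'$ with $K'\in\C$ of dimension vector $d'$, then $X\perp K'\oplus E^h$. The same holds for $md$, which proves the first claim. Case (b) follows from Lemma \ref{Cases}.

In case (c), $E$ is an indecomposable injective object of the length category $\cS(d)$. Its socle $S$ is thus simple. For $X\in\cS(d)$, the multiplicity of $S$ in $X$ is
$$[X:S]=\dim\Hom(X,E)=\langle d_X,e\rangle.$$
Hence $X\in\C$ if and only if $[X:S]=0$. Moreover $[E:S]=1$, so $\Hom(S,E/S)=0$, and this space surjects onto $\Ext(S,S)$. Being a composition factor of $E$, the object $S$ lies in $\A(d)$. Cases (a) and (d) are dual, with $S$ the top of $P$ and $[X:S]=\langle d_P,d_X\rangle$.

(3) Let $R$ be the subring of $\tSI(Q,d)$ spanned by the $C^Xz^{d_X}$ with $X\in\C$. In case (b), it is the whole ring. Otherwise, by (D1) and (2), the ring is generated by $R$ and $y=C^Sz^{d_S}\ne0$. Since $[X:S]$ is a linear function of $d_X$, it defines a grading in which $R$ has degree $0$ and $y$ has degree $1$. As the ring is a domain, $y$ is transcendental over $R$.

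It remains to identify $R$ with $\tSI(Q',d')$. This is a form of the embedding theorem of \cite{DW2} (see also \cite{Fei}), and we include a proof. The equivalence $\iota:\rep(Q')\to\C$ is the tensor product with a bimodule that is projective over $kQ'$. Let $B=k[\rep(Q',d')]$, and let $\mathbf K$ be the tautological representation of $Q'$ over $B$. After a choice of bases, the family $\iota\mathbf K\oplus(B\otimes E^h)$ defines a morphism $\phi:\rep(Q',d')\to\rep(Q,d)$.

Let $X\in\rep(Q')$ satisfy $\langle d_X,d'\rangle=0$. The natural $B$-linear map
$$\Ext(X,\mathbf K)\longrightarrow\Ext(\iota X,\iota\mathbf K)=\Ext\big(\iota X,\iota\mathbf K\oplus(B\otimes E^h)\big)$$
is bijective, because $\mathbf K$ is a direct limit of finite dimensional representations. The zeroth Fitting ideals of the two sides are generated by $C^X$ and $\phi^*C^{\iota X}$. As $B$ is a polynomial ring, these differ by a non-zero scalar. So $\phi^*$ induces a graded surjection $R\to\tSI(Q',d')$.

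Let $fz^\alpha\in R$ be in the kernel. The weight $\langle\alpha,-\rangle$ of $f$ vanishes on $d'$. Write a general $W$ in bases adapted to \eqref{seq}. The one-parameter subgroup that scales $K$ fixes $f$ and degenerates $W$ to $K\oplus E^h$. Hence $f(W)=f(K\oplus E^h)$. This is zero, because the orbit of $K\oplus E^h$ meets the image of $\phi$. Thus $f=0$.
\end{proof}

\section{The case of a reduced dimension vector}

In this section, $Q$ is connected and non-empty, and $d$ is reduced.

\begin{Prop}\label{Reduced}
Either $d$ is a wild Schur root, or $Q$ is Euclidean and $d$ is a multiple of its null root. In both cases, every Weyl group conjugate of $d$ is sincere.
\end{Prop}

\begin{proof}
All summands of $d$ are non-real. Let $\beta$ be one of them, and choose $w$ with $w\beta\in F$. We claim that $w\beta$ is sincere.

If not, there is a vertex $x$ outside the support of $w\beta$ and adjacent to it. Then $(w\beta,\varepsilon_x)<0$. Every other summand $\gamma$ satisfies $w\gamma\ge0$ and, by Lemma \ref{Orth}, $(w\beta,w\gamma)=0$. This forces $(w\gamma)_x=0$. So the linear form $\lambda(v)=(wv)_x$ vanishes on $d$.

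Since $d$ is sincere, $d_N=Nd-w^{-1}\varepsilon_x$ is a dimension vector for all large $N$. We have $\lambda(d_N)=-1$, so some summand $e$ of $d_N$ has $\lambda(e)<0$. This $e$ is a positive root that $w$ makes negative. It is therefore real, and it belongs to a finite set independent of $N$. Fix an $e$ that occurs for infinitely many $N$, and let $E$ be the corresponding exceptional representation. Then $E$ is compatible with infinitely many $d_N$. Since $d_N/N$ tends to $d$ and compatibility is a closed homogeneous condition, $E$ is compatible with $d$. Now
$$(\beta,e)=\sum_{i\in Q_0}(we)_i\,(w\beta,\varepsilon_i)>0,$$
because both factors of each term are non-positive, and both are negative for $i=x$. The other summands $\gamma$ of $d$ have $(\gamma,e)\ge0$. Hence $(d,e)>0$, contrary to $d$ being reduced. This proves the claim.

Every conjugate of a summand dominates a conjugate lying in $F$, so it is sincere. Suppose now that $d$ is not a wild Schur root. Then either $\beta$ is isotropic or there is a second summand. In both cases there is a summand $\gamma$ with $(w\beta,w\gamma)=0$. As $w\gamma$ is sincere and $w\beta\in F$, we get $(w\beta,\varepsilon_i)=0$ for all $i$. So $Q$ is Euclidean, and every summand is the null root.
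\end{proof}

The next result will show that the reduction process has a canonical outcome.

\begin{Prop}\label{Core}
The category $\cS(d)$ has no non-zero projective or injective object. If $Y\in\rep(Q)$ satisfies $X\perp Y$ for all $X\in\cS(d)$, then $Y=0$.
\end{Prop}

\begin{proof}
If $Q$ is Euclidean, $\cS(d)$ is the category of regular representations. It is closed under $\tau^{\pm1}$, which gives the first claim. Each summand of $Y$ has defect zero, so $Y$ is regular and $Y\perp Y$. Thus $Y=0$.

Let $d$ be a wild Schur root. Define $\alpha_0\in\Z^n$ by $\langle\alpha_0,-\rangle=\langle d,-\rangle-\langle-,d\rangle$. By (S4) and (D2), we have the following.
\begin{quote}
$(*)$ If $v\in\Z^n$ and $\langle v,d\rangle=0$, then $N\alpha_0-v$ is the dimension vector of an object of $\A(d)$ for all large $N$.
\end{quote}

Let $E$ be an indecomposable injective object of $\cS(d)$, and let $e=d_E$. Then $E$ is exceptional, and $\ext(e,d)=0$ by (S2). By $(*)$ and injectivity, $\langle N\alpha_0-e,e\rangle\ge0$. So $0<\langle\alpha_0,e\rangle=\langle d,e\rangle$, and (S3) gives $\ext(d,e)=0$. Thus $E$ is compatible with $d$ and $(d,e)>0$, a contradiction.

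Let $P$ be an indecomposable projective object of $\cS(d)$. In the same way, $P$ is exceptional, $P\in\A(d)$ and $\langle d_P,\alpha_0\rangle>0$. Since $d$ is sincere, $P$ is not projective in $\rep(Q)$. Put $E=\tau P$ and $e=d_E$. The Auslander--Reiten formulas give $\hom(d,e)=\ext(d,e)=0$, and
$$\langle e,d\rangle=-\langle\alpha_0,e\rangle=\langle d_P,\alpha_0\rangle>0.$$
By (S3), $E$ is compatible with $d$, again a contradiction.

Finally, suppose that $Y\neq0$ is as in the statement. By $(*)$, the dimension vectors of objects of $\cS(d)$ span the hyperplane $\langle-,d\rangle=0$. So $b=d_Y$ is a positive rational multiple of $d$, and $\cS(b)=\cS(d)$. Fix a dimension vector $\alpha$ whose semistable locus $U\subseteq\rep(Q,\alpha)$ is non-empty. For $W\in\rep(Q,b)$, the function $X\mapsto C^X(W)/C^X(Y)$ is regular and invariant on $U$. It descends to King's moduli space, which is an irreducible projective variety, so it is constant. Thus all the $C^X\in\SI(Q,b)$ with $d_X=\alpha$ are proportional. By (D1), the weight spaces of $\SI(Q,b)$ have dimension at most one. An invariant rational function on $\rep(Q,b)$ is a quotient of two semi-invariants of the same weight, and is therefore constant. By Rosenlicht's theorem, there is a dense orbit. This gives $\langle b,b\rangle>0$, although $d$ is wild.
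\end{proof}

\section{The ring of semi-invariants of a dimension vector}

Let $d$ be any dimension vector of $Q$. Let $r$ be the number of its distinct real summands. Let $\beta_1,\ldots,\beta_q$ be its distinct non-real summands, with multiplicities $p_1,\ldots,p_q$. Note that $p_j=1$ if $\beta_j$ is wild.

\begin{Theo}\label{Main}
There are an exceptional subcategory
$$\R=\R(Q,d)\simeq\rep(Q_1)\times\cdots\times\rep(Q_q),$$
with $Q_j$ connected and acyclic on $n_j$ vertices, and Schur roots $\bar\beta_j$ of $Q_j$, with the following properties. Put $d_j=p_j\bar\beta_j$.
\begin{enumerate}[$(1)$]
\item We have $\langle\bar\beta_j,\bar\beta_j\rangle=\langle\beta_j,\beta_j\rangle$. The vector $d_j$ is reduced, and all its conjugates under the Weyl group of $Q_j$ are sincere. If $\beta_j$ is isotropic, then $Q_j$ is Euclidean and $\bar\beta_j$ is its null root.
\item We have $\A(md)\cap\R=\prod_j\A(md_j)$ for all $m\ge1$. The simple objects of $\cS(d)$ are those of $\cS(d_1),\ldots,\cS(d_q)$, together with $n-r-\sum n_j$ exceptional objects $S_i\notin\R$.
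\item Let $s=|{\rm supp}\,d|-r-\sum n_j$. For all $m\ge1$, we have
$$\SI(Q,md)\cong\Big(\bigotimes_{j=1}^q\SI(Q_j,md_j)\Big)[x_1,\ldots,x_s].$$
If $d$ is sincere, this isomorphism sends $C^{S_i}$ to $x_i$ and, for $X\in\A(md_j)$, sends $C^X$ to $C^X\in\SI(Q_j,md_j)$, up to non-zero scalars.
\item The category $\K=\cS(d)\cap\R$ is the largest Serre subcategory of $\cS(d)$ without non-zero projective or injective objects, and $\R={}^\perp(\K^\perp)$. The category $\R$ and the vectors $d_j$ are uniquely determined by $d$.
\end{enumerate}
\end{Theo}

\begin{proof}
First apply Proposition \ref{Step}, in case (a), to each vertex outside the support of $d$. This deletes these vertices and does not change the rings $\SI(Q,md)$. Then keep applying the proposition as long as the current dimension vector is not reduced. Each step removes a vertex, so we end with an exceptional subcategory $\R$, possibly zero, and a reduced dimension vector $\bar d$ of its quiver. The same steps take $md$ to $m\bar d$.

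The restriction of $\bar d$ to each connected component is reduced. By Proposition \ref{Reduced}, each component carries exactly one of the distinct summands of $\bar d$. By Proposition \ref{Step}(1), these summands correspond to $\beta_1,\ldots,\beta_q$, with the same multiplicities and the same values of the quadratic form. This proves (1).

There are $n-\sum n_j$ steps. Exactly $r$ of them fall under case (b), since such a step removes one of the distinct real summands and the other steps preserve their number. Each of the other steps removes one simple object, which gives (2). For (3), apply Proposition \ref{Step}(3) to the steps that follow the restriction to the support. The first and the last dimension vectors of this chain are sincere, so $\tSI$ and $\SI$ agree at both ends.

We prove (4). By (2) and Proposition \ref{Core}, $\K=\prod_j\cS(d_j)$ is a Serre subcategory of $\cS(d)$ without non-zero projective or injective objects. Let $\mathcal B$ be another one, and suppose that it lies in the semistable category obtained after some number of steps. Let $S$ be the simple object removed by the next step, if there is one, and assume that $S\in\mathcal B$. If $S$ has an injective envelope at this stage, the largest subobject of the envelope lying in $\mathcal B$ is a non-zero injective object of $\mathcal B$. Dually, a projective cover yields a non-zero projective object of $\mathcal B$. Hence $S\notin\mathcal B$, and by induction $\mathcal B\subseteq\K$.

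Let $Y\in\K^\perp$. Take a triangle $Y'\to Y\to Y''\to Y'[1]$ with $Y'\in D^b(\R)$ and $Y''$ right orthogonal to $D^b(\R)$. Then $Y'$ is right orthogonal to all shifts of objects of $\K$. As $\R$ is hereditary, $Y'$ is a sum of shifts of objects of $\R\cap\K^\perp$. These vanish by Proposition \ref{Core}. So $\K^\perp=\R^\perp$ and $\R={}^\perp(\K^\perp)$. Finally, $\bar d=\sum d_j$ is the unique class in $K_0(\R)$ such that $\langle-,\bar d\rangle$ and $\langle-,d\rangle$ agree on $K_0(\R)$.
\end{proof}

To make the Euclidean factors explicit, we recall \cite[Theorem 21]{SW}; see also \cite{DT}. Let $Q$ be acyclic Euclidean with null root $\delta$, and let $T_1,\ldots,T_\nu$ be its non-homogeneous tubes. We have $\nu\le3$, with equality exactly in types $\widetilde{\mathbb D}$ and $\widetilde{\mathbb E}$. For $p\ge1$, the ring $\SI(Q,p\delta)$ is generated by elements $c_0,\ldots,c_p$ and by the suitably scaled $C^S$, where $S$ is quasi-simple in some $T_i$. The defining relations are
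$$\ell_i=\prod_{S\in T_i}C^S\quad(1\le i\le\nu),\qquad\text{where }\ \ell_1=c_0,\ \ \ell_2=c_p,\ \ \ell_3=c_0+\cdots+c_p.$$
If $p\ge2$ or $\nu\le2$, the forms $\ell_1,\ldots,\ell_\nu$ are linearly independent. We then get a polynomial ring having the $C^S$ among its variables. If $p=1$ and $\nu=3$, we get the singular hypersurface
\begin{equation}\label{tri}
\prod_{S\in T_1}C^S+\prod_{S\in T_2}C^S=\prod_{S\in T_3}C^S
\end{equation}
in the variables $C^S$. Combining this with Theorem \ref{Main} gives the following.

\begin{Cor}\label{Tame}
Let $d$ be tame. The simple objects of $\A(d)$ are the quasi-simple regular objects of the $q$ Euclidean components of $\R(Q,d)$, together with finitely many exceptional objects. The ring $\SI(Q,d)$ is a complete intersection. It has one relation \eqref{tri} for each $j$ such that $p_j=1$ and $Q_j$ has type $\widetilde{\mathbb D}$ or $\widetilde{\mathbb E}$, and these relations involve disjoint sets of variables. For $m\ge2$, the ring $\SI(Q,md)$ is a polynomial ring.
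\end{Cor}

\begin{Exam}
Take $l$ copies of a quiver $\Delta$ of type $\widetilde{\mathbb D}_4$, with null roots $\delta_1,\ldots,\delta_l$. Add a source $v$, with one arrow to a leaf of each copy. The resulting quiver $Q$ is connected, and $d=\sum_j(\delta_j+\varepsilon_v)$ is sincere, with isotropic summands $\delta_j+\varepsilon_v$. The simple representation at $v$ reduces $d$, in case (c), to $\sum_j\delta_j$. Hence $\SI(Q,d)\cong\SI(\Delta,\delta)^{\otimes l}[x]$, a complete intersection of codimension $l$.
\end{Exam}

\section{Complete intersections and tame dimension vectors}

Let $R_{m,g}$ be the ring of conjugation invariants of $g$-tuples of $m\times m$ matrices, where $m,g\ge2$. It is a complete intersection exactly when $(m,g)$ is $(2,2)$, $(2,3)$ or $(3,2)$, and it is not a polynomial ring when $m\ge3$. See \cite{LT} for characteristic zero and \cite{DKZ} in general.

Let $M$ be a $\theta$-stable representation with $g=1-\langle d_M,d_M\rangle\ge2$. The completed local ring at $M^m$ of the moduli space of $\theta$-semistable representations is the completion of $R_{m,g}$ at the origin. This is \cite[Theorem 4.1]{AL}; it holds in any characteristic by \cite{DZ}, as explained in \cite{Do}. We also use that regularity and the property of being locally a complete intersection descend along faithfully flat maps.

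\begin{Lemma}\label{Wild}
Let $\beta$ be a sincere wild Schur root, let $X\in\A(\beta)$, and let $f=C^X\in\SI(Q,m\beta)$. The ring $\SI(Q,m\beta)[f^{-1}]$ is not regular if $m\ge3$, and is not locally a complete intersection if $m\ge4$.
\end{Lemma}

\begin{proof}
Let $\Lambda=\{\alpha\in\Z^n\mid\langle\alpha,\beta\rangle=0\}$. By (S4), there is a primitive $\alpha_1\in\Lambda$ with $\langle\alpha_1,\beta'\rangle<0$ for all $\beta'\hookrightarrow\beta$ other than $0,\beta$. Extend it to a basis $\alpha_1,\ldots,\alpha_{n-1}$ of $\Lambda$. After adding large multiples of $\alpha_1$ to the other vectors, they all satisfy the same inequalities. By (D2), $\alpha_i=d_{X_i}$ with $X_i\in\A(\beta)$. Put $f_i=C^{X_i}\in\SI(Q,m\beta)$ and $G=ff_1\cdots f_{n-1}$, and let $\theta$ be the weight of $G$.

Let $M\in\rep(Q,\beta)$ be general. It lies in the right perpendicular category of $X$ and of each $X_i$, so $G(M^m)\ne0$. For a proper non-zero subrepresentation $M'$ of $M$, we have $\Hom(X,M')=0$, hence $\langle d_X,d_{M'}\rangle\le0$, and so $\theta(d_{M'})<0$. Thus $M$ is $\theta$-stable.

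Every weight of $\SI(Q,m\beta)$ has the form $\langle\alpha,-\rangle$ with $\alpha\in\Lambda$. Therefore
$$\SI(Q,m\beta)[G^{-1}]=B[f_1^{\pm1},\ldots,f_{n-1}^{\pm1}]$$
is a Laurent polynomial ring over its subring $B$ of weight zero. Now $B$ is the coordinate ring of the open set $G\ne0$ in the moduli space of $\theta$-semistable representations of dimension vector $m\beta$. This open set contains $M^m$. So one completed local ring of $B$ is that of $R_{m,g}$ at the origin, where $g=1-\langle\beta,\beta\rangle\ge2$. A positively graded ring is a polynomial ring, or a complete intersection, if and only if it is regular, or a complete intersection, at the origin. The lemma follows.
\end{proof}

The canonical decomposition, and hence tameness, also makes sense in the presence of oriented cycles.

\begin{Theo}\label{Dichotomy}
Let $Q$ be a finite quiver, possibly with oriented cycles, and let $d$ be a dimension vector. The following are equivalent.
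\begin{enumerate}[$(1)$]
\item The vector $d$ is tame.
\item The ring $\SI(Q,md)$ is a polynomial ring for all $m\ge2$.
\item The ring $\SI(Q,md)$ is a polynomial ring for some $m\ge3$.
\item The ring $\SI(Q,md)$ is a complete intersection for all $m\ge1$.
\item The ring $\SI(Q,md)$ is a complete intersection for some $m\ge4$.
\end{enumerate}
\end{Theo}

\begin{proof}
We may assume that $d$ is sincere. We pass to an acyclic quiver by a variant of the usual splitting of vertices; compare \cite[Section 2]{Do}. Form $\hat Q$ by replacing each vertex $x$ with a zigzag
$$x^1\longrightarrow x^2\longleftarrow x^3\longrightarrow x^4,$$
and each arrow $x\to y$ with an arrow $x^1\to y^4$. Let $\hat d$ take the value $d_x$ on the zigzag of $x$. The representations of $\hat Q$ in which all zigzag arrows are invertible form a category equivalent to $\rep(Q)$, with the same Euler form. They are dense in $\rep(\hat Q,\hat d)$. So $d$ is tame if and only if $\hat d$ is.

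For a zigzag arrow $b$, let $D_b\in\SI(\hat Q,m\hat d)$ be its determinant. The open set where all $D_b$ are non-zero is the product of $\rep(Q,md)$ with one general linear group for each $b$. Taking invariants first at the vertices $x^2,x^3,x^4$, and then at the vertices $x^1$, gives
\begin{equation}\label{loc}
\SI(\hat Q,m\hat d)[D_b^{-1}]_b\cong\SI(Q,md)[D_b^{\pm1}]_b.
\end{equation}
In particular, $\SI(Q,md)\cong\SI(\hat Q,m\hat d)/(D_b-1)_b$.

Up to a scalar, $D_b=C^{X_b}$, where $X_b\in\A(\hat d)$ is the cokernel of $b:P_{h(b)}\to P_{t(b)}$. This $X_b$ is exceptional, because $b$ is the only path between its endpoints. It is simple in $\cS(\hat d)$ by (D1), because $D_b$ is irreducible and $\hat d$ is sincere. Apply Theorem \ref{Main} to $(\hat Q,\hat d)$. Each $X_b$ is either one of the $S_i$, or an exceptional simple object in one of the categories $\A(d_j)$.

Assume (1). By Corollary \ref{Tame} and the presentation preceding it, $\SI(\hat Q,m\hat d)$ is a tensor product of polynomial rings and of hypersurfaces \eqref{tri}. The latter occur only if $m=1$. The $D_b$ are, up to scalars, distinct variables of this presentation. Setting them equal to $1$ leaves a tensor product of polynomial rings and hypersurfaces, which is a polynomial ring if $m\ge2$. This gives (2) and (4), which imply (3) and (5) respectively.

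Assume that $d$ is not tame, so that some $d_j=\bar\beta_j$ is a sincere wild Schur root of $Q_j$. The left side of \eqref{loc} is a tensor product of non-zero $k$-algebras. One of them is $\SI(Q_j,md_j)[(C^X)^{-1}]$, where $X$ is the direct sum of those $X_b$ that lie in $\rep(Q_j)$. By Lemma \ref{Wild} and flat descent, the left side is not regular for $m\ge3$, and is not locally a complete intersection for $m\ge4$. By \eqref{loc}, the same is true of $\SI(Q,md)$. So (3) and (5) fail.
\end{proof}

\begin{Exam}
None of the bounds on $m$ can be lowered. For (2), take the null root of $\widetilde{\mathbb D}_4$. For (3) and (5), take the quiver with one vertex and two loops, and the wild Schur root $d=1$. Then $\SI(Q,2d)=R_{2,2}$ is a polynomial ring and $\SI(Q,3d)=R_{3,2}$ is a complete intersection. An acyclic example is the Kronecker quiver with three arrows and $d=(1,1)$. Here $\SI(Q,2d)$ is a polynomial ring in six variables, and $\SI(Q,3d)$ is a hypersurface \cite{DD}.
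\end{Exam}

\section{Orbits of isotropic Schur roots}

Let $Q$ be connected and acyclic. We recall the setting of \cite[Section 7]{PW}. Let $\mathcal E$ be the set of full exceptional sequences with a marked pair of adjacent terms generating a category equivalent to that of the Kronecker quiver. The null root of this category is the \emph{root type} of the sequence. The braid group $B_{n-1}$ acts on $\mathcal E$ by mutations, the marked pair being treated as a single strand. A sequence $(X_1,\ldots,X_n)$ is of \emph{tame type} if the marked pair comes last and, for some $l\le n-2$, the objects $X_1,\ldots,X_l$ are projective while the others generate a connected tame category. The following is \cite[Conjecture 7.10]{PW}.

\begin{Theo}
Two sequences of tame type with different root types lie in different orbits of $B_{n-1}$.
\end{Theo}

\begin{proof}
A generator of $B_{n-1}$ either leaves the two marked objects unchanged, or mutates both of them through a neighbouring term $X$. Up to sign, such a mutation acts on dimension vectors as the reflection $s_X$ in the real root $d_X$. So the root type $\delta$ is replaced by $\pm s_X\delta$. The sign is positive, since $\delta$ is not real. Thus the Weyl group orbit of the root type is constant along each orbit of $B_{n-1}$.

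For a sequence of tame type, the last $n-l$ terms generate $(X_1\oplus\cdots\oplus X_l)^\perp$, which is the category of representations of a full Euclidean subquiver. The root type $\delta$ is the null root of this subquiver. We have $(\delta,\varepsilon_x)=0$ at its vertices and $(\delta,\varepsilon_x)\le0$ elsewhere, so $\delta\in F$. Since a Weyl group orbit meets $F$ at most once, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J. Adriaenssens and L. Le Bruyn, \emph{Local quivers and stable representations}, Comm. Algebra 31 (2003), 1777--1797.

\bibitem{CB} W. Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. 28 (1996), 363--366.

\bibitem{DW1} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

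\bibitem{DW2} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011), 1061--1131.

\bibitem{DT} C. Di Trapano, \emph{The algebras of semi-invariants of Euclidean quivers}, arXiv:1006.5813.

\bibitem{Do} M. Domokos, \emph{On singularities of quiver moduli}, Glasg. Math. J. 53 (2011), 131--139.

\bibitem{DD} M. Domokos and V. Drensky, \emph{Defining relation for semi-invariants of three by three matrix triples}, arXiv:1101.3178.

\bibitem{DKZ} M. Domokos, S. G. Kuzmin and A. N. Zubkov, \emph{Rings of matrix invariants in positive characteristic}, J. Pure Appl. Algebra 176 (2002), 61--80.

\bibitem{DZ} M. Domokos and A. N. Zubkov, \emph{Semisimple representations of quivers in characteristic $p$}, Algebr. Represent. Theory 5 (2002), 305--317.

\bibitem{Fei} J. Fei, \emph{Cluster algebras and semi-invariant rings II. Projections}, arXiv:1508.05563.

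\bibitem{GL} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991), 273--343.

\bibitem{HR} D. Happel and C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{Kac} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, I, Invent. Math. 56 (1980), 57--92; II, J. Algebra 78 (1982), 141--162.

\bibitem{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{LT} L. Le Bruyn and Y. Teranishi, \emph{Matrix invariants and complete intersections}, Glasgow Math. J. 32 (1990), 227--229.

\bibitem{PW} C. Paquette and J. Weyman, \emph{Isotropic Schur roots}, arXiv:1605.05719.

\bibitem{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977), 1--155.

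\bibitem{S1} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991), 385--395.

\bibitem{S2} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem{S3} A. Schofield, \emph{Birational classification of moduli spaces of representations of quivers}, Indag. Math. 12 (2001), 407--432.

\bibitem{SW} A. Skowro\'nski and J. Weyman, \emph{The algebras of semi-invariants of quivers}, Transform. Groups 5 (2000), 361--402.

\end{thebibliography}

\end{document}
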